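\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\trace}{trace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\title[A short proof of $C^{1,\alpha}$ regularity]
{A short proof of $C^{1,\alpha}$ regularity for the prescribed mean
curvature equation with Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

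\begin{document}

\begin{abstract}
A variational solution of the prescribed mean curvature equation may miss its
boundary values. Bourni proved that, for $C^{1,\alpha}$ data, its graph
together with the part of the boundary cylinder between its trace and the data
is a $C^{1,\alpha}$ manifold-with-boundary. We give a short proof that works
directly with the minimizer. Beyond classical interior regularity theory, it
uses one explicit barrier, one comparison of areas, and harmonic replacement.
\end{abstract}

\maketitle

\section{Introduction}

On a bounded domain $\Omega\subset\R^n$, consider the Dirichlet problem
\begin{equation}\label{PMC}
\dvg\frac{Du}{\sqrt{1+|Du|^2}}=H(x',u)\ \text{ in }\Omega,
\qquad u=\phi\ \text{ on }\partial\Omega .
\end{equation}
Unless $\partial\Omega$ is sufficiently mean convex, there may be no classical
solution \cite[Section 14.4]{GT}. One therefore minimizes
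\begin{equation}\label{functional}
\mathcal F(w)=\int_\Omega\sqrt{1+|Dw|^2}
+\int_\Omega\int_0^{w(x')}H\,dx_{n+1}\,dx'+\int_{\partial\Omega}|w-\phi|
\end{equation}
over $BV(\Omega)$. A minimizer $u$ solves the equation in $\Omega$, but its
trace can differ from $\phi$. Adding to its graph the part of
$\partial\Omega\times\R$ between the trace and $\phi$, we obtain a current $T$
with the prescribed boundary.

Bourni \cite[Theorem 4.2]{B} proved that if the data are $C^{1,\alpha}$, then
$\spt T$ is a $C^{1,\alpha}$ manifold-with-boundary. No curvature condition is
needed, and the prescribed boundary $\Phi$ may be a limit of graphs, so it may
have vertical parts. Her proof constructs approximating Dirichlet problems with
an added divergence term and solves them by Leray--Schauder theory. Uniform
estimates come from compactness of currents, Allard's boundary monotonicity
formula and analysis of boundary cones \cite{A}, and Schauder theory.

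Our aim is to prove the same theorem (Theorem \ref{main}) directly. Away from
$\Phi$, the current $T$ is an almost minimal boundary, so interior theory
applies, even on the cylinder $\partial\Omega\times\R$. At a point of $\Phi$ we
consider the smallest and largest limiting angles, $\theta^-$ and $\theta^+$,
at which $\spt T$ is seen from \emph{nearby} points of $\Phi$. There are three
steps.
\begin{enumerate}
\item[(a)] A barrier shows that a single blow-up contains the half-hyperplanes
at both of these angles (Lemma \ref{hopf}).
\item[(b)] If $\theta^-<\theta^+$, a third sheet must lie between them, and
this costs too much area (Lemma \ref{equal}). Hence $\theta^-=\theta^+$. Since
the point of view was allowed to move along $\Phi$, this already gives $C^1$
regularity up to $\Phi$.
\item[(c)] The surface is now locally a $C^1$ graph that solves an obstacle
problem. Comparison with harmonic functions gives the exponent $\alpha$.
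\end{enumerate}
We need no approximating problems, no boundary monotonicity formula, no
classification of boundary cones, and no boundary $\e$-regularity theorem.

The behavior of $u$ where it misses the data was studied by Simon \cite{S76}.
The interpretation of $T$ as the solution of an obstacle problem is due to Lau
and Lin \cite{LL,L}. The arguments of Section \ref{sec:min} are known: we use
Miranda's vertical rearrangement \cite{M}, and we treat the obstacle through
almost minimality, as Tamanini does \cite{T82}. Step (c) is Campanato's method
\cite{C}; see \cite{G81} for its use in variational inequalities.

The idea of applying a Hopf lemma at an extremal half-hyperplane goes back to
Hardt \cite{H} and Hardt and Simon \cite{HS}; see also \cite{DM}. Closest to
(a) and (b) is the half-space Bernstein theorem of Du, Mooney, Yang and Zhu
\cite{DMYZ}. They show that the blow-downs of a graph with flat boundary
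approach both extremal half-hyperplanes, and then exclude extra sheets. Novack
and Resende \cite{NR} use a limiting extremal angle to find a flat blow-up at
each boundary point of an anisotropic almost minimizer. When that blow-up is
one-sided, they obtain regularity from the boundary $\e$-regularity theorem of
Duzaar and Steffen \cite{DS}. We avoid such a theorem by applying the barrier
to $T$ itself, at moving points of the curved boundary, before passing to the
limit. For this we use powers $1+\alpha$, as is customary for the Hopf lemma in
$C^{1,\alpha}$ domains.

Finally, Bourni's theorem is an ingredient in the recent work of De Lellis,
De Philippis and Figalli \cite{DDF} on analytic data. As they do, we take
$0<\alpha<1$. The definitions in \cite{B} also admit $\alpha=1$, but the
statement is false for that value (Remark \ref{sharp}).

\section{The minimizing property}\label{sec:min}

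\subsection*{Notation and Definitions}
Throughout, $0<\alpha<1$ and the data satisfy the following.
\begin{enumerate}
\item[(H1)] $\Omega\subset\R^n$ is a bounded $C^{1,\alpha}$ domain. We put
$\Cyl=\Omega\times\R$.
\item[(H2)] $\Phi\subset\partial\Cyl$ is a compact embedded $C^{1,\alpha}$
submanifold which is the limit, in the sense of $C^{1,\alpha}$ submanifolds, of
the graphs of functions $\phi_i\in C^{1,\alpha}(\partial\Omega)$.
\item[(H3)] $H\in C^1(\ov\Omega\times\R)$ is non-decreasing in $x_{n+1}$, and
$\Lambda:=\sup|H|\le n\omega_n^{1/n}|\Omega|^{-1/n}$, where $\omega_n$ is the
volume of the unit ball of $\R^n$.
\end{enumerate}
Given any neighborhood of $\Phi$, for large $i$ there is a homeomorphism of
$\partial\Cyl$ that is the identity outside this neighborhood and takes
$\graph\phi_i$ to $\Phi$. Thus $\Phi$ divides $\partial\Cyl$ into two
relatively open sets, $V$ below and $U$ above, each with boundary $\Phi$, and
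the subgraphs of $\phi_i$ converge to $V$ in measure. So $\phi_i$ converges in
$L^1(\partial\Omega)$ to a function $\phi$ whose subgraph is $V$, up to a null
set. We use this $\phi$ in \eqref{functional}. The last term there is then
$\lim_i\int_{\partial\Omega}|w-\phi_i|$, as in \cite{B}.

For a set $F\subset\R^{n+1}$ of locally finite perimeter, $P(F;\cdot)$ is the
perimeter measure, $\partial^*F$ the reduced boundary and $\nu_F$ the outer
normal. Such sets are identified up to null sets, and $\ov F$ and $\partial F$
are the supports of $\chi_F$ and $D\chi_F$. We write $\cur g$ for the
$(n+1)$-current with density $g$, and $\mass$ for mass. Values on
$\partial\Omega$ and $\partial\Cyl$ are inner traces. The constant $c$ may
change from line to line.

Let $u\in BV(\Omega)$ be any minimizer of $\mathcal F$, and set
\[
E=\{(x',x_{n+1})\in\Cyl:x_{n+1}<u(x')\},\qquad E'=\Cyl\setminus E .
\]
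Orient $\graph u$ by its upward normal, $U$ and $V$ by the inner normal of
$\Cyl$, and $\Phi$ as the boundary of $V$. (The opposite convention changes only
the sign of $T$.) The current described in the introduction is
\begin{equation}\label{defT}
T=\partial\cur E+\cur V=-\bigl(\partial\cur{E'}+\cur U\bigr).
\end{equation}
It satisfies $\partial T=\cur\Phi$ and
$\mass(T)=\int_\Omega\sqrt{1+|Du|^2}+\int_{\partial\Omega}|u-\phi|$.
We put $M=\spt T$. Then $M$ coincides with $\partial E$ outside
$\ov V=V\cup\Phi$, and with $\partial E'$ outside $\ov U=U\cup\Phi$.

\subsection*{Interior Theory}
We quote two classical results. The first is that $u\in C^2(\Omega)$; see
\cite{Ge,G74}, or \cite[Theorem 14.13]{Gi} for $H=0$. The second is De Giorgi's
interior theory, in the form given by Tamanini \cite{T82,T84}.

\begin{definition}
A set $F$ is \emph{almost minimal} in an open set $O\subset\R^{n+1}$ if there
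are $\kappa,r_0>0$ and $\beta\in(0,1)$ such that
\[
P(F;B)\le P(F_1;B)+\kappa r^{n+2\beta}
\]
whenever $B$ is a ball of radius $r\le r_0$ and $F_1\triangle F\Subset O\cap B$.
\end{definition}

\begin{theorem}\label{interior}
Let $F$ and $F_k$ be almost minimal in $O$, with the same constants.
\begin{enumerate}
\item[(i)] $O\cap\partial^*F$ is a $C^1$ hypersurface, relatively open in
$\partial F$.
\item[(ii)] A subsequence of $F_k$ converges in $L^1_{\rm loc}(O)$ to a set
$F_\infty$, and along it $\partial F_k\to\partial F_\infty$ locally in $O$ in
the Hausdorff sense. If the constants of $F_k$ can be taken with $\kappa\to0$
and $r_0\to\infty$, then $F_\infty$ minimizes perimeter under compactly
supported changes in $O$.
\item[(iii)] If, along this subsequence, points $x_k\in\partial F_k$ converge to
$x\in O\cap\partial^*F_\infty$, then $x_k\in\partial^*F_k$ for large $k$, and
$\nu_{F_k}(x_k)\to\nu_{F_\infty}(x)$.
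\item[(iv)] If $x\in O\cap\partial F$ lies on the boundary of a $C^1$ domain
containing $F$, then $x\in\partial^*F$.
\end{enumerate}
\end{theorem}

For (iii) see also \cite[Theorem 9.5]{Si}. Part (iv) follows from (iii), because
a blow-up of $F$ at $x$ is a minimizing cone contained in a half-space, and so
is that half-space \cite[Theorem 36.5]{S83}.

\subsection*{Comparison with other currents}

\begin{lemma}\label{minimizing}
If $g\in BV(\R^{n+1})$ has compact support and vanishes outside $\Cyl$, then
\[
\mass(T)\le\mass(T+\partial\cur g)+\int gH .
\]
\end{lemma}

\begin{proof}
Put $f=\chi_E+g$. The mass on the right is
$J(f):=|Df|(\Cyl)+\int_{\partial\Cyl}|f-\chi_V|$.

Suppose first that $f=\chi_F$. The function
$f_0=\chi_F-\chi_{\{x_{n+1}<0\}}$ belongs to $BV(\Cyl)$. Let
$w=\int_\R f_0\,dx_{n+1}$, and test the Gauss--Green formula for $f_0$ with
fields independent of $x_{n+1}$. This shows that $w\in BV(\Omega)$, that its
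trace is the vertical integral of the trace of $f_0$, and that the projection
$\Cyl\to\Omega$ takes the measure $D\chi_F$ to $(Dw,-\mathcal L^n)$. Hence
\[
\int_\Omega\sqrt{1+|Dw|^2}+\int_{\partial\Omega}|w-\phi|\le J(\chi_F).
\]
On almost every vertical line, $\chi_F-\chi_{\{x_{n+1}<w\}}$ has integral zero,
is non-positive below $w$, and is non-negative above $w$. Since $H$ is
non-decreasing, its integral against $H$ is non-negative. Therefore
$\int_\Omega\int_u^wH\le\int gH$, and the claim follows from
$\mathcal F(u)\le\mathcal F(w)$.

In general, the coarea formula gives
\begin{align*}
J(f)+\int gH={}&\int_0^1\Bigl(J(\chi_{\{f>\lambda\}})
 +\int(\chi_{\{f>\lambda\}}-\chi_E)H\Bigr)d\lambda\\
&+\int_1^\infty\Bigl(P(\{f>\lambda\})+\int_{\{f>\lambda\}}H\Bigr)d\lambda\\
&+\int_{-\infty}^0\Bigl(P(\{f<\lambda\})-\int_{\{f<\lambda\}}H\Bigr)d\lambda .
\end{align*}
The first integrand is at least $\mass(T)$, by the case just treated. The other
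two are non-negative. Indeed, for bounded $A\subset\Cyl$, the isoperimetric
inequality for the horizontal slices $A_\tau\subset\Omega$ and (H3) give
$P(A)\ge\int P(A_\tau)\,d\tau\ge\Lambda|A|$.
\end{proof}

For regularity we need only the consequence
\begin{equation}\label{comparison}
\mass(T)\le\mass(T+\partial\cur g)+\Lambda\int|g| .
\end{equation}
Both \eqref{defT} and \eqref{comparison} are preserved when $(T,E,V)$ is
exchanged with $(-T,E',U)$. This is what ``by symmetry'' means below.

\begin{lemma}\label{almost}
$E$ is almost minimal in $\R^{n+1}\setminus\ov V$, and $E'$ is almost minimal in
$\R^{n+1}\setminus\ov U$. Moreover, $M\setminus\Phi$ is a $C^1$ hypersurface.
\end{lemma}

\begin{proof}
Let $B$ be a ball of small radius $r$, and let
$F\triangle E\Subset B\setminus\ov V$. Taking $g=\chi_{F\cap\Cyl}-\chi_E$ in
\eqref{comparison}, we get
\[
P(E;B)-\Lambda|B|\le P(F\cap\Cyl;B)\le P(F;B)+P(\Cyl;B)-P(F\cup\Cyl;B).
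\]
If $B$ misses $\partial\Cyl$, then $P(\Cyl;B)=0$. Otherwise let $\nu_0$ be the
value of $\nu_\Cyl$ at a point of $B\cap\partial\Cyl$. Since $F\cup\Cyl$ agrees
with $\Cyl$ near $\partial B$, the divergence theorem gives
$P(F\cup\Cyl;B)\ge\int_{B\cap\partial\Cyl}\nu_\Cyl\cdot\nu_0$. Hence
\[
P(\Cyl;B)-P(F\cup\Cyl;B)\le\frac12\int_{B\cap\partial\Cyl}|\nu_\Cyl-\nu_0|^2
\le cr^{n+2\alpha}.
\]
So $E$ is almost minimal with $\beta=\min\{\alpha,1/2\}$, and by symmetry so is
$E'$. By Theorem \ref{interior}(i) and (iv), $M$ is a $C^1$ hypersurface near
each of its points in $U\cup V$. In $\Cyl$ it is the graph of $u$.
\end{proof}

\section{$C^1$ regularity at the prescribed boundary}\label{sec:C1}

\subsection*{The extremal angles}
Fix a point of $\Phi$ and take it as the origin. The vertical direction plays no
further role. Let $y\in\R^{n-1}$ be the coordinate along $T_0\Phi$ (absent if
$n=1$). Let $\rho>0$ and $\theta\in(-\pi/2,3\pi/2]$ be polar coordinates in the
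orthogonal plane, and write
\[
\Pi_a=\{\theta=a\},\qquad W(a,a')=\{a<\theta<a'\}
\]
for the corresponding half-hyperplanes and wedges in $\R^{n+1}$. We choose
$\theta$ so that the tangent cones of $\Cyl$, $V$ and $U$ at $0$ are the closures
of $W(0,\pi)$, $\Pi_0$ and $\Pi_\pi$.

For $x$ near $0$, let $p(x)$ be the point of $\Phi$ near $0$ with the same $y$
coordinate as $x$. Since $\partial T=\cur\Phi$ and $T$ has no mass on $\Phi$,
the origin is a limit of points of $M\setminus\Phi$. Define
\[
\theta^-=\liminf_{M\setminus\Phi\ni x\to0}\theta\bigl(x-p(x)\bigr),\qquad
\theta^+=\limsup_{M\setminus\Phi\ni x\to0}\theta\bigl(x-p(x)\bigr).
\]
Because $M\subset\ov\Cyl$ and $\partial\Cyl$ is $C^1$, we have
$0\le\theta^-\le\theta^+\le\pi$. We also use the orthonormal coordinates
\begin{equation}\label{coords}
x=(z,t)=(y,s,t),\qquad s=\rho\cos(\theta-\theta^+),\quad
t=\rho\sin(\theta-\theta^+),
\end{equation}
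in which $\Pi_{\theta^+}=\{t=0,\ s>0\}$ and $W(0,\theta^+)\subset\{t<0\}$.

Consider rescalings
\[
\eta_k(x)=R_k(x-p_k)/r_k,\qquad \Phi\ni p_k\to0,\quad r_k\to0,
\]
where the rotations $R_k$ tend to the identity. We write $E_k$, $V_k$, $T_k$
for the images of $E$, $V$, $T$. The images of $\Cyl$, $V$, $U$ converge locally
to their tangent cones at $0$. By Lemma \ref{almost} and Theorem
\ref{interior}(ii), a subsequence of $E_k$ converges in
$L^1_{\rm loc}(\R^{n+1})$ to a set $E_\infty$, which we call a \emph{blow-up}.
It minimizes perimeter in $\R^{n+1}\setminus\ov\Pi_0$, and
$E'_\infty=W(0,\pi)\setminus E_\infty$ minimizes perimeter in
$\R^{n+1}\setminus\ov\Pi_\pi$.

\begin{lemma}\label{trapped}
Every blow-up satisfies $W(0,\theta^-)\subset E_\infty\subset W(0,\theta^+)$.
\end{lemma}

\begin{proof}
A point $x\in\partial E_\infty\setminus\ov\Pi_0$ is a limit of points
$\eta_k(x_k)$ with $x_k\in M\setminus\Phi$ and $x_k\to0$. Since $\Phi$ is $C^1$,
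the vectors $(x_k-p(x_k))/r_k$ converge to the component of $x$ orthogonal to
$T_0\Phi$. Hence $\theta^-\le\theta(x)\le\theta^+$. So $\chi_{E_\infty}$ is
constant on the complement of $T_0\Phi\cup\{0\le\theta\le\theta^+\}$, which is
connected. The constant is $0$, because $E_\infty\subset W(0,\pi)$. This proves
the second inclusion, and the first follows by symmetry.
\end{proof}

\subsection*{A blow-up contains the extremal half-hyperplanes}

\begin{lemma}\label{hopf}
Assume $\theta^+>0$. Let $x_k\in M\setminus\Phi$ and $r_k\to0$ satisfy
\[
\theta(x_k-p(x_k))\to\theta^+,\qquad |x_k|/r_k\to0,\qquad
r_k^{-1}E\to E_\infty .
\]
Then $E_\infty$ coincides with $W(0,\theta^+)$ in a neighborhood of
$\Pi_{\theta^+}$.
\end{lemma}

\begin{proof}
We have $E_\infty\subset\{t<0\}$. Near any point of
$\Pi_{\theta^+}\cap\ov E_\infty$, the boundary of $E_\infty$ is a regular minimal
hypersurface by Theorem \ref{interior}(iv), so $E_\infty=\{t<0\}$ there by the
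strong maximum principle. Since $\Pi_{\theta^+}$ is connected, it is enough to
derive a contradiction from the assumption
\[
\Pi_{\theta^+}\cap\ov E_\infty=\emptyset. \tag{1}
\]
Take $p_k=p(x_k)$, and let $R_k$ map the tangent half-hyperplane of $V$ at $p_k$
onto $\Pi_0$, with $R_k$ tending to the identity. Since $|p_k|/r_k\to0$, the
sets $E_k=\eta_k(E)$ still converge to $E_\infty$.

\emph{The barrier.} With $K=2(n+1)/\alpha$ and a small $\e>0$, independent of
$k$, put
\begin{gather*}
b(z)=|z|^{1+\alpha}-K\bigl(s+|s|^{1+\alpha}\bigr),\\
N=\{x:|x|<1,\ t>\e b(z)\},\qquad
X=\frac{(-\e Db,1)}{\sqrt{1+\e^2|Db|^2}} .
\end{gather*}
The unit field $X$ is continuous and belongs to $W^{1,1}_{\rm loc}$. We have
$\dvg X=-\e a^{ij}D_{ij}b$, where $(a^{ij})$ is the Hessian of
$\xi\mapsto\sqrt{1+|\xi|^2}$ at $\e Db$. For small $\e$ and $|z|\le1$, its
eigenvalues lie in $[\frac12,1]$. Since $|z|^{1+\alpha}$ is convex and
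$|s|\le|z|$,
\[
\dvg X\ge\e(1+\alpha)\Bigl(\frac{K\alpha}2|s|^{\alpha-1}-n|z|^{\alpha-1}\Bigr)
\ge\e\quad\text{a.e. in }N. \tag{2}
\]
We also note that
\[
b(z)\ge|z|^{1+\alpha}-2Ks_+\quad\text{for }|z|\le1. \tag{3}
\]

\emph{For large $k$, the set $\ov E_k$ misses $\ov N\cap\{|x|=1\}$.} On the
compact set $\Sigma=(\ov E_\infty\cup\ov\Pi_0)\cap\{|x|=1\}$ we have $t\le0$. At
points of $\Sigma$ with $t=0$ we have $s\le0$ by (1), and so $b>0$ by (3). Thus
$t$ is bounded above by a negative constant on $\Sigma\cap\{b\le0\}$. For small
$\e$ it follows that $t<\e b$ on all of $\Sigma$, so that
$\Sigma\cap\ov N=\emptyset$. The assertion now follows from Theorem
\ref{interior}(ii).

\emph{For large $k$, the set $\ov V_k$ misses $N$.} Let $\sigma=t+2K\e s_+$.
Since $\theta^+>0$, we can take $\e$ so small that $2K\e\le1$ and $\sigma\le0$
on $\Pi_0$. As $\ov V$ is a $C^{1,\alpha}$ manifold-with-boundary, the choice of
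$R_k$ gives
\[
\sigma(x)\le2\dist(x,\Pi_0)\le cr_k^\alpha|x|^{1+\alpha}
\quad\text{for }x\in\ov V_k,\ |x|<1 .
\]
In $N$, on the other hand, (3) gives $\sigma>\e|z|^{1+\alpha}$ and
$\sigma\ge t>-|z|$. Considering the cases $|t|\le|z|$ and $t>|z|$, we find that
$\sigma>\frac\e4|x|^{1+\alpha}$ in $N$. This proves the assertion.

\emph{The comparison.} Let $A=E_k\cap N$, with $k$ large. In $N$ we have
$T_k=\partial\cur A$, because $\ov V_k$ misses $N$. So the rescaled form of
\eqref{comparison}, with $g=-\chi_A$, gives
\[
P(A;N)\le P(A;\partial N)+\Lambda r_k|A| .
\]
The set $\partial^*A\cap\partial N$ lies in $\{|x|<1,\ t=\e b\}$, and
$\nu_A=-X$ almost everywhere on it. The divergence theorem holds for $X$ by
mollification, so (2) gives
\[
\e|A|\le\int_A\dvg X\le P(A;N)-P(A;\partial N)\le\Lambda r_k|A| .
\]
Hence, for large $k$, $|A|=0$ and $\spt T_k$ misses $N$.

However, the points $\eta_k(x_k)\in\spt T_k$ tend to $0$ with limiting direction
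$e_s$. At these points $t-\e b=(K\e+o(1))|\eta_k(x_k)|>0$, so they lie in $N$.
This is a contradiction.
\end{proof}

\subsection*{The extremal angles coincide}

\begin{lemma}\label{equal}
$\theta^-=\theta^+$.
\end{lemma}

\begin{proof}
Suppose that $\theta^-<\theta^+$. Choose sequences $x_k^\pm\to0$ in
$M\setminus\Phi$ that realize $\theta^\pm$. Put
$r_k=(|x_k^+|+|x_k^-|)^{1/2}$, and pass to a subsequence with
$r_k^{-1}E\to E_\infty$. Lemma \ref{hopf} applies to $E_\infty$ at
$\Pi_{\theta^+}$ and, by symmetry, to $E'_\infty$ at $\Pi_{\theta^-}$. For
$L>0$ let
\begin{gather*}
Z=\{|y|<L,\ 1<\rho<10\},\qquad Z_0=Z\cap W(\theta^-,\theta^+),\\
A=E_\infty\cap Z_0,\qquad A'=E'_\infty\cap Z_0 .
\end{gather*}
Then $A$ and $A'$ partition $Z_0$, and for some $\delta>0$
\[
Z\cap W(\theta^+-\delta,\theta^+)\subset A,\qquad
Z\cap W(\theta^-,\theta^-+\delta)\subset A' . \tag{1}
\]
By (1) and Lemma \ref{trapped}, $A$ is at positive distance from $\ov\Pi_0$ and
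from the rest of $E_\infty\cap Z$. Comparing $E_\infty$ with
$E_\infty\setminus A$ therefore gives $P(A;Z)\le P(A;\partial Z)$. The same holds
for $A'$. The traces of $\chi_A$ and $\chi_{A'}$ on $\partial Z$ add up to that
of $\chi_{Z_0}$, and $\theta^+-\theta^-\le\pi$. Hence
\[
P(A;Z)+P(A';Z)\le\Hn(\partial Z_0\cap\partial Z)
\le11\pi\,\omega_{n-1}L^{n-1}+c(n)L^{n-2}.
\]
By (1) again, each of $\chi_A$ and $\chi_{A'}$ has variation at least $2$ on
almost every full circle in $Z$ on which $y$ and $\rho$ are constant.
Integrating in $y$ and $\rho$, we get
\[
P(A;Z)+P(A';Z)\ge4\cdot9\,\omega_{n-1}L^{n-1}.
\]
Letting $L\to\infty$ gives $36\le11\pi$, which is false.
\end{proof}

\begin{theorem}\label{C1}
$M$ is a $C^1$ manifold-with-boundary, and its boundary is $\Phi$.
\end{theorem}

\begin{proof}
By Lemma \ref{almost}, only points of $\Phi$ remain to be considered. Let $\nu$
be the unit normal that orients $T$ on $M\setminus\Phi$. By symmetry we may
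assume that $\theta^-=\theta^+>0$. By Lemma \ref{trapped}, every blow-up equals
$W(0,\theta^+)$.

Given any sequence $x_k\to0$ in $M\setminus\Phi$, rescale with $p_k=p(x_k)$,
$r_k=|x_k-p_k|$ and no rotation. Then $\eta_k(x_k)\to e_s\in\Pi_{\theta^+}$, and
Theorem \ref{interior}(iii) gives $\nu(x_k)\to e_t$. Since the origin was an
arbitrary point of $\Phi$, the normal $\nu$ extends continuously to $M$.

It remains to count sheets. Near $0$, write $\Phi=\{(y,\gamma(y),h(y))\}$, where
$\gamma$ and $h$ are $C^{1,\alpha}$ and vanish at $0$ together with their
gradients. Let $Y=\{|y|<\delta,\ |s|<\delta,\ |t|<3\delta\}$ with $\delta$ small.
On $Y\cap(M\setminus\Phi)$ we have $\nu\cdot e_t>\frac12$ and, by Lemma
\ref{equal},
\[
|t-h(y)|<s-\gamma(y).
\]
In particular $|t|<2\delta$ there. So $(z,t)\mapsto z$ is a proper local
diffeomorphism from $Y\cap(M\setminus\Phi)$ to the simply connected domain
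\[
G=\{|y|<\delta,\ \gamma(y)<s<\delta\}.
\]
Hence $Y\cap(M\setminus\Phi)$ consists of finitely many, say $m$, graphs over
$G$. They have bounded gradient, are all oriented upward, and equal $h$ on
$\{s=\gamma(y)\}$. Thus $\partial T$ has multiplicity $m$ on $Y\cap\Phi$, and so
$m=1$. The graph is $C^1$ up to $\Phi$ because $\nu$ is continuous.
\end{proof}

\section{Main Theorem and the range of the exponent}

We first make the minimizing property precise. Let $S$ be an $n$-current of
locally finite mass with $\spt S\subset\ov\Cyl$ and $\partial S=\cur\Phi$, which
agrees with $T$ outside a compact set. Then $S=T+\partial\cur g$ for a unique
compactly supported $g\in BV(\R^{n+1})$, and $g$ vanishes outside $\Cyl$ by the
constancy theorem. Thus $S=\cur V+\partial\widetilde S$, where
$\widetilde S=\cur{\chi_E+g}$. As $\widetilde S$ is unbounded, saying that $T$
\emph{locally minimizes}
\begin{equation}\label{parametric}
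\mass(S)+\int_{\widetilde S}H\,dx
\end{equation}
means that $\mass(T)\le\mass(S)+\int gH$ for all such $S$. When $\widetilde S$
is given by a set, the integral in \eqref{parametric} is the integral over that
set, as in \cite{B}.

\begin{theorem}[Main Theorem; Bourni \cite{B}]\label{main}
Let $0<\alpha<1$, let $\Omega$, $\Phi$ and $H$ satisfy {\rm(H1)--(H3)}, and let
$u\in BV(\Omega)$ minimize $\mathcal F$. Let $T=\cur{\graph u}+Q$, where $Q$ is
the multiplicity one current in $\partial\Omega\times\R$ between the trace of
$u$ and $\Phi$, so that $\partial Q=\cur\Phi-\cur{\trace u}$. Then $\spt T$ is a
$C^{1,\alpha}$ manifold-with-boundary whose boundary is $\Phi$. In addition, $T$
locally minimizes \eqref{parametric} among the $n$-currents supported in
$\ov\Omega\times\R$ with boundary $\cur\Phi$.
\end{theorem}

\begin{proof}
The minimizing property is Lemma \ref{minimizing}. By Theorem \ref{C1}, and since
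$u\in C^2(\Omega)$, it remains to improve $C^1$ to $C^{1,\alpha}$ near a point of
$M\cap\partial\Cyl$, which we take as the origin.

Near $0$, the manifold $M$ is a graph $t=v(z)$, with $v\in C^1(\ov G)$, $v(0)=0$
and $Dv(0)=0$. If $0\in\Phi$, then $G$, $\gamma$ and $h$ are as in the proof of
Theorem \ref{C1}. Otherwise $G$ is a small ball, and we put $\gamma=h=0$. We
claim that, for $G$ small enough, there is $\psi\in C^{1,\alpha}(\ov G)$ with
$\psi\le v$ such that
\[
\int_G\frac{Dv\cdot D\zeta}{\sqrt{1+|Dv|^2}}\ge-\Lambda\int_G|\zeta| \tag{1}
\]
for all bounded $\zeta\in W^{1,2}_0(G)$ with $v+\zeta\ge\psi$.

If $M$ is tangent to $\partial\Cyl$ at $0$, then, after reversing $t$ if
necessary, $\Cyl=\{t>\psi(z)\}$ near $0$ for a $C^{1,\alpha}$ function $\psi$.
For small $\lambda>0$, the region between the graphs of $v$ and $v+\lambda\zeta$
lies in $\Cyl$. So \eqref{comparison} gives
\[
\int_G\sqrt{1+|Dv|^2}\le\int_G\sqrt{1+|Dv+\lambda D\zeta|^2}
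+\lambda\Lambda\int_G|\zeta| ,
\]
and (1) follows by differentiating at $\lambda=0$. If $M$ is not tangent to
$\partial\Cyl$ at $0$, then $0\in\Phi$ and $0<\theta^\pm<\pi$, so
$M\setminus\Phi\subset\Cyl$ near $0$. The same comparison then gives (1) for all
$\zeta\in C_c^\infty(G)$, and by density for all $\zeta\in W^{1,2}_0(G)$. In this
case we take $\psi\equiv-1$. This proves the claim.

Now flatten the boundary. Put $\tilde v(y,s)=v(y,s+\gamma(y))-h(y)$, and define
$\tilde\psi$ in the same way. The change of variables has Jacobian $1$, and the
area integrand becomes
\[
I(y,\xi)=\sqrt{1+|\xi'-\xi_nD\gamma(y)+Dh(y)|^2+\xi_n^2},\qquad
\xi=(\xi',\xi_n).
\]
So (1) takes the form
\[
\int(D\tilde v+f)\cdot D\zeta\ge-\Lambda\int|\zeta|,\qquad
f=D_\xi I(y,D\tilde v)-D\tilde v,
\]
for $\tilde v+\zeta\ge\tilde\psi$. The function $D_\xi I$ is $C^{0,\alpha}$ in
$y$, and $D^2_\xi I$ is continuous and equals the identity at $(0,0)$. Also,
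$D\tilde v$ is continuous and vanishes at $0$. Hence, for any $\e>0$,
\[
|f(z_1)-f(z_2)|\le\e|D\tilde v(z_1)-D\tilde v(z_2)|+c|z_1-z_2|^\alpha
\]
on a sufficiently small ball, or half-ball, about $0$. By Lemma \ref{campanato},
$\tilde v$ is $C^{1,\alpha}$ near $0$, and therefore so is $v$.
\end{proof}

\begin{rmk}\label{sharp}
The theorem fails for $\alpha=1$. Let $H=0$ and $\phi(y,s)=y|y|$. Let
$\Omega\subset\{s>0\}\subset\R^2$ be smooth, bounded and convex, with a segment
of $\{s=0\}$ about $0$ in its boundary. The minimizer $u$ is the Lipschitz
solution of \eqref{PMC}, since the barriers for convex domains
\cite[Section 14.2]{GT} need only a bound on the second derivatives of $\phi$.

Suppose that its graph is $C^{1,1}$. Then so is $u$, and the functions
$r^{-2}(u(rz)-rsD_su(0))$ converge along a sequence $r\to0$ to a function $w$ on
$\{s\ge0\}$ with Lipschitz gradient. It satisfies $w(y,0)=y|y|$ and
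$(1+D_su(0)^2)w_{yy}+w_{ss}=0$. After a rescaling of $s$, and for large $c$, the
function $w_y+cs$ is non-negative and harmonic in a half-plane, with boundary
values $2|y|$. This is impossible, because the Poisson integral of $|y|$
diverges.
\end{rmk}

\appendix
\section{A Lemma on Variational Inequalities}

Here balls are in $\R^n$, and $z=(y,s)$.

\begin{lemma}\label{campanato}
There is $\e=\e(n,\alpha)>0$ with the following property. Let $G$ be
$B_\delta(0)$ or $B_\delta(0)\cap\{s>0\}$. Let $v\in C^1(\ov G)$, with $v=0$ on
$\{s=0\}$ in the second case, and let $\psi\in C^{1,\alpha}(\ov G)$ with
$\psi\le v$. Suppose that
\[
\int_G(Dv+f)\cdot D\zeta\ge-\Lambda\int_G|\zeta|
\]
for all bounded $\zeta\in W^{1,2}_0(G)$ with $v+\zeta\ge\psi$, where
\[
|f(z_1)-f(z_2)|\le\e|Dv(z_1)-Dv(z_2)|+c|z_1-z_2|^\alpha
\quad\text{for }z_1,z_2\in G .
\]
Then $v$ is $C^{1,\alpha}$ in a neighborhood of $0$ in $\ov G$.
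\end{lemma}

\begin{proof}
In the second case, extend $v$ to a $C^1$ function on $B_\delta(0)$ that is odd
in $s$. Put
\[
e(z,r)=r^{-n/2-\alpha}\min_{\xi\in\R^n}\|Dv-\xi\|_{L^2(B_r(z))}.
\]
By Campanato's criterion \cite{C}, it suffices to bound $e(z,r)$ for small $|z|$
and $r$. Call a ball $B=B_r(z)\subset B_\delta(0)$ \emph{good} if $B\subset G$
or $z\in\{s=0\}$.

Let $B$ be good, and let $w$ be harmonic in $B$ with $w-v\in W^{1,2}_0(B)$. If
$B\not\subset G$, then $w$ is odd. So in either case
$w-v\in W^{1,2}_0(B\cap G)$. Below, integrals and $L^2$ norms are over $B\cap G$
unless indicated. The function $q=(\psi-w)_+$ satisfies $0\le q\le(v-w)_+$, so it
also belongs to $W^{1,2}_0(B\cap G)$. Since $w$ is harmonic,
\[
\|Dq\|^2=\int(D\psi-Dw)\cdot Dq=\int(D\psi-D\psi(z))\cdot Dq ,
\]
and therefore $\|Dq\|\le cr^{n/2+\alpha}$.

The function $\zeta=w-v+q$, extended by zero, is admissible, because
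$v+\zeta=\max\{w,\psi\}$ in $B\cap G$. Let $\bar f$ be the mean of $f$ on
$B\cap G$. Using again that $w$ is harmonic, we obtain
\[
\|D\zeta\|^2=\int(Dq-Dv)\cdot D\zeta
\le\int(Dq+f-\bar f)\cdot D\zeta+\Lambda\int|\zeta| .
\]
Poincar\'e's inequality gives $\int|\zeta|\le cr^{n/2+1}\|D\zeta\|$. Taking the
$L^2$ norm of the hypothesis on $f$ over pairs $z_1,z_2\in B\cap G$ gives
$\|f-\bar f\|\le(\e\,e(z,r)+c)r^{n/2+\alpha}$. Together these yield
\[
\|D(w-v)\|_{L^2(B)}\le2\bigl(\|D\zeta\|+\|Dq\|\bigr)
\le(2\e\,e(z,r)+c)\,r^{n/2+\alpha}.
\]
For $0<\tau<1$, expansion in harmonic polynomials shows that
\[
\min_\xi\|Dw-\xi\|_{L^2(B_{\tau r}(z))}
\le\tau^{n/2+1}\min_\xi\|Dw-\xi\|_{L^2(B)} .
\]
Hence
\[
e(z,\tau r)\le\bigl(\tau^{1-\alpha}+4\e\tau^{-n/2-\alpha}\bigr)e(z,r)
+c\tau^{-n/2-\alpha}.
\]
Since $\alpha<1$, we can choose $\tau$, and then $\e$, so that the factor in
parentheses is at most $\frac12$. Iterating, we find that
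\[
e(z,r')\le c\,(1+e(z,r))\quad\text{if $B_r(z)$ is good and $r'\le r$}. \tag{1}
\]

Take $r=\delta/2$ in (1). This finishes the first case. In the second case it
bounds $e((y,0),r')$ for $|y|<\delta/2$ and $r'\le\delta/2$. Now let
$z=(y,s)\in B_{\delta/4}(0)$, where by reflection we may assume $s>0$. For
$s\le r\le\delta/4$, the inclusion $B_r(z)\subset B_{2r}((y,0))$ bounds $e(z,r)$.
For $r<s$, apply (1) to the good ball $B_s(z)$.
\end{proof}

\end{document}
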